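\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[marginratio=1:1,totalwidth=15.75cm,totalheight=22.275cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Wandering domains and singular values]{A sharp bound on the distance from wandering domains to singular values}
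\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $z$ belong to a wandering domain of a transcendental entire or meromorphic function $f$, with Julia set $J(f)$ and singular set $S(f)$. We prove that the series $\sum_n \dist(f^n(z),J(f))/\dist(f^n(z),S(f))$ diverges. It diverges already along a sequence of times at which the orbit arrives from near infinity and lands near an accumulation point of $S(f)$. This strengthens the recent theorem that there are no bounded-orbit wandering domains, and explicit entire functions show that the rate is best possible.

The result extends to locally defined holomorphic maps of the sphere, with no assumption on the connectivity of the wandering domains.
\end{abstract}

\maketitle

\section{Introduction}
Let $f\colon\C\to\Ch$ be a transcendental entire or meromorphic function. Its \emph{Fatou set} $F(f)$ is the largest open set on which all iterates are defined and form a normal family, and its \emph{Julia set} is $J(f)=\Ch\setminus F(f)$. Each component $U$ of $F(f)$ is carried by $f^n$ into a component $U_n$. If these are pairwise different, then $U$ is a \emph{wandering domain}. The \emph{singular set} $S(f)\subset\Ch$ is the closure of the set of critical and asymptotic values, and we write $S'(f)$ for its set of accumulation points in $\Ch$. A general reference is~\cite{Ber93}.

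Sullivan~\cite{Sul85} showed that wandering domains do not occur for rational maps. The same is true of transcendental functions with finite singular set~\cite{EL92,GK86,BKL92}. When $S(f)$ is infinite they can occur~\cite{Bak76}, and $f$ may be univalent along their entire orbit, even if the finite singular values form a bounded set~\cite{FJL19}. The classical restrictions on their position involve the \emph{postsingular} set, which can be much larger than $S(f)$. For entire $f$, every finite limit function in a wandering domain is an accumulation point of the postsingular set~\cite{BHKMT93}. Bara\'nski, Fagella, Jarque and Karpi\'nska~\cite{BFJK20} showed that postsingular points come close to the domains $U_n$. Bergweiler~\cite[Question~11]{Ber93} asked for a relation between $\partial U_n$ and the singular values themselves. We consider a quantitative form of his question.

\begin{question}[Distance to the singular set]\label{q:main}
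How close must an orbit in a wandering domain come to $S(f)$, in comparison with its distance from $J(f)$?
\end{question}

There has been rapid progress on the qualitative side. Ye~\cite{Ye26a} reproved Sullivan's theorem using hyperbolic area, and applied the method to classes of transcendental functions with infinite singular sets~\cite{Ye26a,Ye26b}. Building on this, Prochorov, Rempe and Waterman~\cite{PRW26} proved that every orbit in a wandering domain of an entire function is unbounded. Drach, Pardo-Sim\'on and U\v{c}akar~\cite{DPU26} obtained this independently, for all meromorphic functions. It is also announced in~\cite{PRW26} that, for entire $f$, every such orbit accumulates on $S'(f)$. Neither statement gives any information about an escaping wandering domain of a function with unbounded singular set.

Our main theorem contains both statements, and adds a rate. Distances in it are Euclidean, and a term with vanishing denominator is understood to equal $1$.

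\begin{thm}[Divergence theorem]\label{thm:main}
Let $f$ be a transcendental entire or meromorphic function, let $z$ belong to a wandering domain of $f$, and set $z_n=f^n(z)$. Then there are a point $a\in S'(f)$ and a strictly increasing sequence $(n_k)$ such that
\[
 z_{n_k-1}\to\infty,\qquad z_{n_k}\to a,\qquad\text{and}\qquad
 \sum_{k}\min\left\{1,\frac{\dist(z_{n_k},J(f))}{\dist(z_{n_k},S(f))}\right\}=\infty .
\]
\end{thm}

Taken alone, the first limit is the theorem of~\cite{PRW26,DPU26}, and for entire $f$ the second is the result announced in~\cite{PRW26}. The divergence of the series appears to be new. It implies, for example, that for every $\delta>0$ there are infinitely many $n$ with
\begin{equation}\label{eq:rate}
 \dist(z_n,S(f))\le n(\log n)^{1+\delta}\dist(z_n,J(f)).
\end{equation}
The next result shows that Theorem~\ref{thm:main} gives the exact threshold in Question~\ref{q:main}.

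\begin{thm}[Sharpness]\label{thm:sharp}
Let $(t_n)_{n\ge1}$ be a non-increasing sequence of positive numbers with $t_{n+1}/t_n\to1$, $\sum t_n^2<\infty$ and $\sum t_n=\infty$. Then there are a transcendental entire function $f$, an orbit $(z_n)$ in a wandering domain of $f$, and a constant $C$ such that, for all large $n$,
\[
 t_n/C\le \dist(z_n,J(f))\le Ct_n\qquad\text{and}\qquad \dist(z_n,S(f))\ge 1/C .
\]
Consequently, if $h\colon(0,\infty)\to[0,\infty)$ satisfies $h(t)/t\to0$ as $t\to0$, then Theorem~\ref{thm:main} becomes false when $\min\{1,t\}$ is replaced by $h(t)$, even if the sum is taken over all large $n$.
\end{thm}

In particular, \eqref{eq:rate} can fail for $\delta=0$.

Like the theorem of~\cite{PRW26}, ours has a version for locally defined maps. Let $O\subset\Ch$ be open, and let $f\colon O\to\Ch$ be holomorphic and open. Define $F(f)$, $J(f)$ and wandering domains exactly as above. Let $S(f)$ be the set of points of $\Ch$ having no neighbourhood $\Delta$ such that $f$ maps each component of $f^{-1}(\Delta)$ conformally onto $\Delta$. For $O=\C$ this agrees with the earlier definition. We write $\dist^\#$ for spherical distance.

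\begin{thm}[Locally defined maps]\label{thm:local}
Let $f\colon O\to\Ch$ be holomorphic and open, let $z$ belong to a wandering domain of $f$, and set $z_n=f^n(z)$. Then there are a point $a\in S'(f)$ and a strictly increasing sequence $(n_k)$ such that $z_{n_k-1}$ eventually leaves every compact subset of $O$, $z_{n_k}\to a$, and
\[
 \sum_{k}\min\left\{1,\frac{\dist^\#(z_{n_k},J(f))}{\dist^\#(z_{n_k},S(f))}\right\}=\infty .
\]
\end{thm}

For $O=\Ch$ we recover Sullivan's theorem. Restricting a map to an open subset of its domain, we obtain the first part of~\cite[Theorem~1.3]{PRW26} without its hypothesis of simple connectivity. We do not treat the second part of that theorem, on wandering sets of positive area; see~\cite{Lim26} for further work in that direction.

The proofs in~\cite{Ye26a,PRW26,DPU26} follow the hyperbolic area of the wandering domains along the orbit, in the complement of a finite invariant set. We keep Ye's idea of applying the Gauss--Bonnet theorem to finitely punctured spheres, but use it only once, to find many disjoint discs that cross the boundaries of the wandering domains and avoid the orbits of finitely many singular values. We then pull these discs back univalently, cutting them down whenever another singular value is in the way. Univalent pullbacks are a classical tool in this setting; compare~\cite{BHKMT93,BFJK20}. The series in our theorems is the total loss of conformal radius caused by the cutting. From~\cite{PRW26,DPU26} we take the observation that only finitely many critical values matter while the orbit is in a compact part of the domain. Our treatment of multiply connected domains extends an argument from~\cite{DPU26}.

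\section{Preliminaries}

\subsection*{Basic notation}
We write $B(z,r)$, $\dist$, $\diam$ and $\area$ for Euclidean discs, distance, diameter and area, and $\D$ for the unit disc. The point $\infty$ is ignored when taking the Euclidean distance to a subset of $\Ch$. The spherical metric has density $2/(1+|z|^2)$. A Jordan curve in $\C$ \emph{surrounds} the points of its bounded complementary component. The \emph{filling} of a bounded domain $B$ consists of $B$ and all points surrounded by Jordan curves in $B$. It is a simply connected domain with the same diameter as $B$.

\subsection*{Hyperbolic geometry}
For a hyperbolic domain $X$, let $\rho_X$ be the density of its hyperbolic metric of curvature $-1$, and let $B_X(z,R)$ and $\Area_X$ be the associated discs and area. By Pick's theorem, holomorphic maps do not increase this metric. In particular $\rho_X(z)\le2/\dist(z,\partial X)$ for $X\subset\C$. If $Z\subset\Ch$ is finite and $\#Z\ge3$, then the Gauss--Bonnet theorem gives
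\begin{equation}\label{eq:GB}
 \Area_{\Ch\setminus Z}(\Ch\setminus Z)=2\pi(\#Z-2).
\end{equation}

In a multiply connected domain, a hyperbolic disc of bounded radius can be very large compared with the distance from its centre to the boundary. The following lemma serves as a substitute for a bound on its size.

\begin{lem}\label{lem:loops}
For every $R>0$ there is $L>0$ with the following property. Let $U\subset\C$ be a hyperbolic domain, let $z\in U$, and set $r=\dist(z,\partial U)$. If a point of $\C\setminus U$ is surrounded by a Jordan curve in $B_U(z,R)$, then it is surrounded by a Jordan curve in $B_U(z,R)\cap B(z,Lr)$.
\end{lem}

\begin{proof}
After an affine change of variable, $z=1$, $r=1$ and $0\in\partial U$. Let $X=\C\setminus\{0,1\}$. For every $q\in\C\setminus U$ with $q\ne0$, Pick's theorem gives
\begin{equation}\label{eq:scaled}
 B_U(1,R)\subset q\cdot B_X(1/q,R).
\end{equation}
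Choose $T=T(R)>1$ so large that $B_X(x,R)\subset\D$ whenever $0<|x|\le1/T$, and that the unit circle has hyperbolic length less than $R$ in the annulus $\mathcal A=\{1/T<|w|<T\}$.

Suppose that $\mathcal A\subset U$. By~\eqref{eq:scaled}, no point $q\notin U$ with $|q|\ge T$ is surrounded by a curve in $B_U(1,R)$. The remaining points of $\C\setminus U$ are surrounded by the unit circle, which lies in $B_U(1,R)\cap B(1,3)$.

Otherwise there is $q\in\mathcal A\setminus U$. Since $|q-1|\ge1$, the point $1/q$ lies in a compact subset of $X$ that depends only on $T$. So~\eqref{eq:scaled} shows that $B_U(1,R)\subset B(1,L)$, with $L$ depending only on $R$.
\end{proof}

\subsection*{Univalent and subharmonic functions}
Let $\psi\colon\D\to\Omega\subset\C$ be conformal. The \emph{conformal radius} of $\Omega$ at $w=\psi(\zeta)$ is
\[
 \rad(\Omega,w)=\delta_\psi(\zeta):=(1-|\zeta|^2)|\psi'(\zeta)|.
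\]
We use the Koebe estimates~\cite[Chapter~1]{Pom92}
\begin{equation}\label{eq:koebe}
 \tfrac14\rad(\Omega,w)\le\dist(w,\partial\Omega)\le\rad(\Omega,w),
 \qquad
 |\psi(\zeta)-\psi(0)|\le\frac{|\psi'(0)|\,|\zeta|}{(1-|\zeta|)^2}.
\end{equation}
We also need the following consequence of Beurling's projection theorem~\cite[Chapter~3]{Ahl73}. Let $u$ be continuous and subharmonic near $\overline{B(0,s)}$, with $0\le u\le M$ on this disc. If $0<r<s$ and $u$ has a zero on each circle $\{|x|=t\}$ with $r\le t\le s$, then
\begin{equation}\label{eq:beurling}
 u(0)\le\frac{4M}{\pi}\arctan\sqrt{r/s}\le\frac{4M}{\pi}\sqrt{r/s}.
\end{equation}

\section{Disjoint discs and the cost of truncation}\label{sec:discs}
The estimates in this section involve no dynamics. To motivate them, suppose that a rational map has an orbit $(U_n)$ of simply connected wandering domains that contain no critical values. Let $Z$ consist of the critical values and their first $2N$ images. The surface $\Ch\setminus Z$ has area $O(N)$, so most of the domains $U_{N+1},\dots,U_{2N}$ have bounded area in it. We shall see that such a domain $U_n$ cannot be closely surrounded by $Z$. There is a disc that avoids $Z$, is centred within bounded hyperbolic distance of a given point of $U_n$, and has radius many times the distance from its centre to $\partial U_n$. Pulling this disc back univalently to $U_0$, we obtain a domain that contains a disc of definite size around a point of $\partial U_0$. As $N\to\infty$, this contradicts Montel's theorem.

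If there are infinitely many singular values, then only finitely many can be placed in $Z$. The others must be avoided by truncating the domain before each pullback. Lemma~\ref{lem:truncation} estimates the resulting loss. The bound is linear in the conformal radius, which accounts for the series in our theorems. It is also proportional to the area of the domain, which allows us to average over the many disjoint discs provided by Lemma~\ref{lem:many}.

\begin{lem}[A disc avoiding the punctures]\label{lem:one}
For all $A,M>0$ there is $\tau\in(0,1)$ with the following property. Let $\psi\colon\D\to\C$ be univalent, and let $Z\subset\Ch$ be finite, with $\infty\in Z$ and $\#Z\ge3$. If $\Area_{\Ch\setminus Z}(\psi(\D)\setminus Z)\le M$, then there is $\zeta$ with $|\zeta|\le\tau$ and
\[
 \dist(\psi(\zeta),Z)\ge A\,\delta_\psi(\zeta).
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(\psi_j,Z_j)$ for a sequence $\tau_j\to1$. After affine normalisation and passage to a subsequence, $\psi_j$ converges locally uniformly to a univalent map $\psi$. Set $W=\psi(\D)$. By~\eqref{eq:koebe},
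\[
 \limsup_{j\to\infty}\dist(w,Z_j)\le4A\dist(w,\partial W)\qquad(w\in W).
\]
Letting $w$ approach the boundary, we see that $\dist(p,Z_j)\to0$ for each finite $p\in\partial W$.

Fix $w\in W\setminus\bigcup_jZ_j$, and let $p\in\partial W$ be closest to $w$. Since $W$ is simply connected, the circle through $w$ with centre $p$ contains a point $q\in\partial W$. Both $p$ and $q$ are limits of points of $Z_j$. Hence
\[
 \liminf_{j\to\infty}\rho_{\Ch\setminus Z_j}(w)\ge\rho_{\C\setminus\{p,q\}}(w)\ge\frac{c}{|w-p|}\ge\frac c2\,\rho_W(w),
\]
where $c>0$ is the infimum of $\rho_{\C\setminus\{0,1\}}$ on the unit circle. Each compact $Q\subset W$ lies in $\psi_j(\D)$ for large $j$, so Fatou's lemma gives $\Area_W(Q)\le4M/c^2$. But $W$ has infinite hyperbolic area.
\end{proof}

\begin{lem}[Many disjoint discs]\label{lem:many}
For all $A,k\ge1$ there are $\tau\in(0,1)$ and $\kappa>0$ with the following property. Let $\psi_n\colon\D\to\C$, $n\in I_0$, be $N$ univalent maps with pairwise disjoint images. Let $Z\subset\Ch$ contain $\infty$ and all the points $\psi_n(0)$, and suppose that $3\le\#Z\le kN$. Then there are a set $I\subset I_0$ with $\#I\ge\kappa N$, and points $\zeta_n$ with $|\zeta_n|\le\tau$, such that the discs
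\[
 \beta_n=B\bigl(\psi_n(\zeta_n),A\,\delta_{\psi_n}(\zeta_n)\bigr),\qquad n\in I,
\]
are disjoint from $Z$ and from each other.
\end{lem}

\begin{proof}
By~\eqref{eq:GB}, at least $N/2$ of the images have area at most $4\pi k$ in $\Ch\setminus Z$. Consider only these indices, and apply Lemma~\ref{lem:one} with the constants $2A$ and $4\pi k$. We obtain $\tau$ and points $\zeta_n$ such that $w_n=\psi_n(\zeta_n)$ and $\delta_n=\delta_{\psi_n}(\zeta_n)$ satisfy $\dist(w_n,Z)\ge2A\delta_n$. By~\eqref{eq:koebe}, applied after precomposition with an automorphism of $\D$, we have $|\psi_n(0)-w_n|\le b\delta_n$, where $b=\tau/(1-\tau)^2$.

Suppose that $\beta_l$ meets $\beta_n$ and $\delta_l\le\delta_n$. Since $\psi_l(0)\in Z$,
\[
 2A\delta_n\le|w_n-\psi_l(0)|\le A\delta_n+(A+b)\delta_l,
\]
so $\delta_l\ge A\delta_n/(A+b)$. The discs $B(w_l,\delta_l/4)\subset\psi_l(\D)$ are pairwise disjoint and, for such $l$, lie in $B(w_n,3A\delta_n)$. Comparing areas, there are at most $144(A+b)^2$ such indices $l$ for each $n$. Now select the largest of the discs $\beta_n$, discard those that meet it, and repeat. This proves the lemma with $\kappa=1/(288(A+b)^2)$.
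\end{proof}

\begin{lem}[Cost of truncation]\label{lem:truncation}
Let $\Omega\subsetneq\C$ be a simply connected domain, $w\in\Omega$ and $d>0$. Let $\Omega'$ be the component of $\Omega\cap B(w,d)$ containing $w$. Then $\Omega'$ is simply connected, and
\[
 0\le\log\frac{\rad(\Omega,w)}{\rad(\Omega',w)}\le\frac{3\rad(\Omega,w)\area(\Omega')}{d^3}.
\]
\end{lem}

\begin{proof}
A component of the intersection of two simply connected plane domains is simply connected. We may assume that $w=0$ and $d=1$; write $r=\rad(\Omega,0)$. Let $G$ and $G'$ be the Green's functions of $\Omega$ and $\Omega'$ with pole at $0$. Then $u=G-G'$ is non-negative and harmonic on $\Omega'$, and $u(0)$ is the logarithm that we wish to estimate.

Let $\psi\colon\D\to\Omega$ be conformal with $\psi(0)=0$. If $x=\psi(\zeta)$, then $|\zeta|=e^{-G(x)}$, and~\eqref{eq:koebe} gives
\[
 G(x)^2\le4\sinh^2\frac{G(x)}2=\frac{(1-|\zeta|)^2}{|\zeta|}\le\frac r{|x|}.
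\]
Thus the boundary values of $u$ are at most $\sqrt r$ on $\partial\Omega'\cap\partial\D$, and they vanish on $\partial\Omega'\cap\D\subset\partial\Omega$. So $u\le\sqrt r$, and extending $u$ by zero gives a continuous subharmonic function on $\D$. The sub-mean value inequality on discs of radius $1/2$ yields
\[
 u(x)\le M:=\frac4\pi\sqrt r\,\area(\Omega')\qquad(|x|\le1/2).
\]
If $r\ge1/2$, then $u(0)\le M\le3r\area(\Omega')$. Suppose that $r<1/2$. Every circle $\{|x|=t\}$ with $t\ge r$ meets $\C\setminus\Omega$, since otherwise $\Omega$ would contain $\overline{B(0,r)}$. So~\eqref{eq:beurling} gives
\[
 u(0)\le\frac{4M}\pi\sqrt{2r}=\frac{16\sqrt2}{\pi^2}\,r\area(\Omega')\le3r\area(\Omega').\qedhere
\]
\end{proof}

\section{The divergence theorem for locally defined functions}\label{sec:local}
Let $f$ and $(z_n)$ be as in Theorem~\ref{thm:local}, and let $U_n$ be the Fatou component containing $z_n$. Write $J=J(f)$, $S=S(f)$ and
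\[
 q_n=\min\left\{1,\frac{\dist^\#(z_n,J)}{\dist^\#(z_n,S)}\right\}.
\]
For a compact set $K\subset O$ and an open set $Y\subset\Ch$, define
\[
 \Lambda(K,Y)=\{n\ge1\colon z_{n-1}\notin K\text{ and }z_n\in Y\}.
\]

\begin{prop}\label{prop:main}
If $S'(f)\subset Y$, then $\sum_{n\in\Lambda(K,Y)}q_n=\infty$.
\end{prop}

We argue by contradiction. \emph{Until the proposition is proved, we assume that this sum is finite}, and we abbreviate $\Lambda=\Lambda(K,Y)$.

Conjugating by a rotation of the sphere, we arrange that $z_0=\infty$. Then $J$ and all $U_n$ with $n\ge1$ lie in some disc $B(0,R_0)$. For $n\ge1$, let $\pi_n\colon\D\to U_n$ be a universal covering with $\pi_n(0)=z_n$, and set
\[
 r_n=\dist(z_n,J)=\dist(z_n,\partial U_n),\qquad B_n(R)=B_{U_n}(z_n,R).
\]
By Pick's theorem, $f(B_n(R))\subset B_{n+1}(R)$. The maps $\pi_n$ are uniformly bounded and have disjoint images, so all their limit functions are constant by Hurwitz's theorem. Hence $r_n\to0$, and $\diam B_n(R)\to0$ for each $R$.

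\begin{lem}\label{lem:radii}
There are a finite set $E\ni\infty$, a number $\eps>0$, and radii $d_n\in(0,\eps]$, defined for all large $n$, with the following properties. Let $D_n=B(z_n,d_n)$, and let $G_n$ be the component of $f^{-1}(D_n)$ containing $z_{n-1}$.
\begin{enumerate}[(a)]
\item\label{it:cover} The disc $D_n$ contains at most one point of $E$, we have $\infty\notin G_n$, and the map $f\colon G_n\setminus f^{-1}(E)\to D_n\setminus E$ is a covering.
\item\label{it:conf} If $d_n<\eps$, then $f\colon G_n\to D_n$ is conformal.
\item\label{it:sum} $\sum_{n\colon d_n<\eps}r_n/d_n<\infty$. In particular, $r_n/d_n\to0$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $w\in K$ has a neighbourhood $V_w$ that $f$ maps properly onto a spherical disc $\Delta_w$ centred at $f(w)$, with no critical point other than possibly $w$. Cover $K$ by finitely many of the sets $V_w\cap f^{-1}(\frac12\Delta_w)$, where $\frac12\Delta_w$ is the concentric disc of half the radius. Also choose a closed neighbourhood of $\Ch\setminus Y$ that is disjoint from $S'(f)$. Let $E$ consist of $\infty$, the finitely many chosen values $f(w)$, and the finitely many points of $S$ in this closed neighbourhood.

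Set $d_n=\eps$ for $n\notin\Lambda$. For such $n$, either $z_{n-1}\in K$ or $z_n\notin Y$. In both cases the covering property in~\ref{it:cover} holds, provided that $\eps$ is small, independently of $n$. We also take $\eps$ so small that no disc of radius $\eps$ contains two points of $E$, and that $\eps<r_1$. The last condition gives $f(\infty)=z_1\notin D_n$ for $n\ge2$, so $\infty\notin G_n$.

For large $n\in\Lambda$ we have $q_n<1$, so $z_n\notin S$, and we set $d_n=\min\{\eps,\dist(z_n,S)\}$. Then $D_n\cap S=\varnothing$, so $f\colon G_n\to D_n$ is conformal. If $d_n<\eps$, then $\dist^\#(z_n,S)\le2d_n$, while $\dist^\#(z_n,J)\ge2r_n/(1+R_0^2)$. Thus $r_n/d_n\le(1+R_0^2)q_n$, which proves~\ref{it:sum}.
\end{proof}

The next lemma is trivial if the $U_n$ are simply connected. For bounded orbits of meromorphic functions it is proved in~\cite[Section~4]{DPU26}, also by filling in the discs $B_n(R)$. The additional difficulty here is that $B_n(R)$ is not yet known to lie in $D_n$.

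\begin{lem}[Embedded hyperbolic discs]\label{lem:embedded}
For each $R>0$, the map $\pi_n$ is injective on $B_\D(0,R)$ for all large $n$.
\end{lem}

\begin{proof}
Let $H_n$ be the filling of $B_n(R)$, and set $W_n=U_n\cup H_n\subset B(0,R_0)$. Let $\tilde f$ be the extension of $f$ to all isolated points of $\Ch\setminus O$ that are removable singularities. (If $f$ is a transcendental meromorphic function, then $\tilde f=f$.) We first show that, for large $n$,
\begin{equation}\label{eq:W}
 \tilde f\text{ is defined on }W_{n-1},\qquad \tilde f(W_{n-1})\subset W_n,\qquad \tilde f(W_{n-1}\setminus O)\subset E\cap H_n .
\end{equation}

By Lemma~\ref{lem:radii}\ref{it:cover} and the classification of coverings of a punctured disc, $f\colon G_n\to D_n$ is conformally equivalent to a power map on $\D$ or on $\D\setminus\{0\}$, or to the exponential map on a left half-plane. So there is a simply connected domain $\tilde G_n\subset\C$ on which $\tilde f$ is defined and takes values in $D_n$, and which consists of $G_n$ and at most one further point. This point, if present, lies outside $O$ and is mapped into $E$.

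Let $x\in H_{n-1}\setminus U_{n-1}$. We claim that, if $n$ is large (independently of $x$), then $x$ is surrounded by a Jordan curve $\gamma\subset B_{n-1}(R)\cap G_n$. If $d_n=\eps$, then $B_n(R)\subset D_n$, so $B_{n-1}(R)\subset G_n$ and the claim is clear. If $d_n<\eps$, let $g\colon D_n\to G_n$ be the inverse of $f$. It maps a point of $J$ closest to $z_n$ to a point of $J$. Once $r_n/d_n\le1/4$, it follows from~\eqref{eq:koebe} that $r_{n-1}\le2|g'(z_n)|r_n$, and hence
\[
 G_n\supset B\bigl(z_{n-1},\tfrac14|g'(z_n)|d_n\bigr)\supset B\Bigl(z_{n-1},\frac{d_n}{8r_n}\,r_{n-1}\Bigr).
\]
Since $d_n/r_n\to\infty$, the claim follows from Lemma~\ref{lem:loops}.

The interior of $\gamma$ lies in $\tilde G_n$, and $f(\gamma)$ lies in the simply connected domain $H_n$. By the argument principle, $\tilde f(x)\in H_n$. As $f(U_{n-1})\subset U_n$, this proves~\eqref{eq:W}.

Next we show that $E\cap H_n=\varnothing$ for large $n$. Otherwise some $e\in E$ lies in infinitely many $H_n$. Fix a large such $n$ with $e\notin U_n$, and a Jordan curve $\gamma\subset B_n(R)$ surrounding $e$. Since $\diam H_l\to0$, there is $l>n$ for which $\gamma$ surrounds $H_l$. Then $\gamma$ also surrounds $U_l$, which meets $H_l$ and is disjoint from $\gamma$. So $\tilde f^{\,l-n}$ maps $H_n$ into a compact subset of $H_n$, and therefore has an attracting fixed point $x_0$ that attracts all of $H_n$. A sufficiently small punctured disc around $x_0$ is mapped into itself by $\tilde f^{\,l-n}$, and this map agrees there with $f^{l-n}$. So this punctured disc lies in $F(f)$. But it contains $z_{n+j(l-n)}$ for all large $j$, which is impossible because $U_0$ is wandering.

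By~\eqref{eq:W}, we conclude that $W_n\subset O$ and $f(W_n)\subset W_{n+1}$ for all large $n$. Montel's theorem gives $W_n\subset F(f)$, so $H_n\subset U_n$. As $H_n$ is simply connected, the branch of $\pi_n^{-1}$ taking $z_n$ to $0$ extends to $H_n$. It is a left inverse of $\pi_n$ on $B_\D(0,R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Step 1: choice of constants.}
Let $\tau$ and $\kappa$ be given by Lemma~\ref{lem:many} for $A=48$ and $k=3\#E$. Choose $s\in(0,1)$ so close to $1$ that
\begin{equation}\label{eq:s}
 1-s^2|\zeta|^2\le2s(1-|\zeta|^2)\qquad(|\zeta|\le\tau),
\end{equation}
and set $V_n=\pi_n(s\D)$. This is a hyperbolic disc around $z_n$ of fixed radius, so $f(V_n)\subset V_{n+1}$. By Lemma~\ref{lem:embedded}, $\pi_n$ is univalent on $\frac{1+s}2\D$ for large $n$. So $V_n$ is simply connected, and~\eqref{eq:koebe} gives a constant $C_1=C_1(s)$ with $V_n\subset B(z_n,C_1r_n)$. Recall that $r_n/d_n\to0$, and that each point of $E$ lies in at most one $U_n$. Hence, for large $n$,
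\begin{equation}\label{eq:V}
 V_n\subset B(z_n,d_n/2)\setminus E,\qquad\text{and therefore}\qquad V_{n-1}\subset G_n.
\end{equation}
By Lemma~\ref{lem:radii}\ref{it:cover}, a branch of $f^{-1}$ taking $z_n$ to $z_{n-1}$ is defined on $V_n$. Thus $f$ is injective on $V_{n-1}$.

Let $a_0$ be the area of $B(0,R_0+\eps)$. Fix $m$ so large that all of the above holds for $n\ge m$, and that
\begin{equation}\label{eq:m}
 6\pi AC_1\sum_{t>m,\ d_t<\eps}\frac{r_t}{d_t}\le\frac12,
 \qquad
 \frac{24AC_1a_0}{\eps^3}\,\sup_{t>m}r_t\le\frac\kappa4 .
\end{equation}
For $n\ge m$, the map $\psi_n(\zeta)=f^{n-m}(\pi_m(s\zeta))$ is univalent from $\D$ into $V_n$, and $\psi_n(0)=z_n$.

\smallskip
\emph{Step 2: disjoint discs.}
Let $N>m$, and let $Z$ consist of those points $f^j(e)$, with $e\in E$ and $0\le j\le2N$, that are defined. Then $\#Z\le kN$. Since $z_0=\infty\in E$, the set $Z$ contains $z_0,\dots,z_{2N}$. Apply Lemma~\ref{lem:many} to $\psi_{N+1},\dots,\psi_{2N}$, obtaining a set $I$ with $\#I\ge\kappa N$, points $\zeta_n$, and disjoint discs $\beta_n$ that avoid $Z$. For $n\in I$ and $m\le t\le n$, write
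\[
 w_{n,t}=\psi_t(\zeta_n),\qquad\delta_{n,t}=\delta_{\psi_t}(\zeta_n).
\]
As $\psi_t(\D)\subset B(z_t,C_1r_t)$, Pick's theorem gives $\delta_{n,t}\le C_1r_t$.

\smallskip
\emph{Step 3: pulling back.}
For $n\in I$ we define simply connected domains $\Omega_{n,t}\subsetneq\C$ containing $w_{n,t}$, for $t=n,n-1,\dots,m$, such that $f^{n-t}$ maps $\Omega_{n,t}$ univalently into $\beta_n$. Since $\beta_n\cap Z=\varnothing$, any such domain is disjoint from $E$.

Start with $\Omega_{n,n}=\beta_n$. Given $\Omega_{n,t}$ with $t>m$, let $\Omega'_{n,t}$ be the component of $\Omega_{n,t}\cap B(w_{n,t},d_t/2)$ containing $w_{n,t}$. By~\eqref{eq:V}, this is a simply connected subdomain of $D_t\setminus E$, and $w_{n,t-1}\in G_t$. So a branch of $f^{-1}$ taking $w_{n,t}$ to $w_{n,t-1}$ is defined on $\Omega'_{n,t}$. Let $\Omega_{n,t-1}$ be its image.

All conformal radii below are taken at the points $w_{n,t}$. Set
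\[
 \ell_{n,t}=\log\frac{\rad\Omega_{n,t}}{\rad\Omega'_{n,t}}\ge0 .
\]
We have $\rad\Omega'_{n,t}=|f'(w_{n,t-1})|\rad\Omega_{n,t-1}$ and $\delta_{n,t}=|f'(w_{n,t-1})|\,\delta_{n,t-1}$. Therefore
\begin{equation}\label{eq:radius}
 \rad\Omega_{n,t}=A\,\delta_{n,t}\exp\Bigl(-\sum_{i=t+1}^n\ell_{n,i}\Bigr).
\end{equation}
In particular $\rad\Omega_{n,t}\le AC_1r_t$, and Lemma~\ref{lem:truncation} yields
\begin{equation}\label{eq:loss}
 \ell_{n,t}\le\frac{24AC_1r_t\area(\Omega'_{n,t})}{d_t^3}\le6\pi AC_1\frac{r_t}{d_t}.
\end{equation}

\smallskip
\emph{Step 4: the total loss.}
For each $n\in I$, the sum of $\ell_{n,t}$ over those $t$ with $d_t<\eps$ is at most $1/2$, by~\eqref{eq:m} and~\eqref{eq:loss}.

For the times with $d_t=\eps$, we average over $n$. Fix $j$ with $0\le j<2N$. The domains $\Omega'_{n,n-j}$, for $n\in I$ with $n-j>m$, are pairwise disjoint, because $f^j$ maps them into the disjoint discs $\beta_n$. They lie in $B(0,R_0+\eps)$, so their total area is at most $a_0$. Summing the first bound in~\eqref{eq:loss} over $n$ and then over $j$, and using~\eqref{eq:m}, we get
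\[
 \sum_{n\in I}\ \sum_{m<t\le n,\ d_t=\eps}\ell_{n,t}\le2N\cdot\frac\kappa4\le\frac{\#I}2 .
\]
So for some $n\in I$ the inner sum is at most $1/2$. For this $n$, \eqref{eq:radius} gives
\[
 \rad\Omega_{n,m}\ge48\exp(-1)\,\delta_{n,m}>16\,\delta_{n,m}.
\]

\smallskip
\emph{Step 5: the contradiction.}
Write $w=w_{n,m}=\pi_m(s\zeta_n)$. By~\eqref{eq:s},
\[
 \dist(w,J)\le\frac2{\rho_{U_m}(w)}=(1-s^2|\zeta_n|^2)\,|\pi_m'(s\zeta_n)|\le2\delta_{n,m}.
\]
Hence $\Omega_{n,m}$ contains the disc $B(w,2\dist(w,J))$, by~\eqref{eq:koebe}. On this disc the iterates $f,f^2,\dots,f^{N-m}$ are defined and take values in $B(0,R_0+\eps)$.

The point $w$ depends on $N$, but lies in the fixed compact subset $\psi_m(\{|\zeta|\le\tau\})$ of $U_m$. Let $w_*$ be a limit of these points as $N\to\infty$. Then all iterates of $f$ are defined and uniformly bounded on $B(w_*,\frac32\dist(w_*,J))$. This disc meets $J$, contrary to Montel's theorem.
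\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that each $a\in S'(f)$ has an open neighbourhood $Y_a$ such that the sum of $q_n$ over $\Lambda(K_a,Y_a)$ is finite for some compact $K_a\subset O$. Cover the compact, possibly empty, set $S'(f)$ by finitely many of the $Y_a$. Their union $Y$, and the union $K$ of the corresponding $K_a$, contradict Proposition~\ref{prop:main}.

So there is $a\in S'(f)$ for which all such sums diverge. Let $(Y_j)$ be open discs shrinking to $a$, and let $(K_j)$ be a compact exhaustion of $O$. Choose finite sets $\Lambda_j\subset\Lambda(K_j,Y_j)$ with $\sum_{n\in\Lambda_j}q_n\ge1$ and $\max\Lambda_j<\min\Lambda_{j+1}$. Enumerating their union gives the sequence $(n_k)$.
\end{proof}

\section{The divergence theorem for transcendental functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:local} with $O=\C$. It remains to pass from spherical to Euclidean distances. For $x\in F(f)$, let $r=\dist(x,J(f))$ and $d=\dist(x,S(f))$. We claim that
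\[
 \dist^\#(x,J(f))\le\frac{Cr}{1+|x|^2}\qquad\text{and}\qquad\dist^\#(x,S(f))\ge\frac{d}{C(1+|x|^2)},
\]
where $C$ depends only on $f$. If $r\le(1+|x|)/2$, the first inequality follows by integrating the spherical density along a segment from $x$ to the Julia set. Otherwise it holds because $\infty\in J(f)$. For the second, note that $S(f)$ contains a finite point, since $S'(f)\ne\varnothing$. So $d=O(1+|x|)$, and the spherical density on $B(x,d)$ is at least a fixed multiple of $1/(1+|x|^2)$.

Each term of the series in Theorem~\ref{thm:local} is thus at most a constant multiple of the corresponding term in Theorem~\ref{thm:main}.
\end{proof}

\section{Sharpness}
Adding a period to a map that commutes with translations is a standard way of producing wandering domains; see~\cite{Bak84}. We start from such a map, for which the integers project to a parabolic fixed point, and perturb its derivatives at the integers. In an approximate Fatou coordinate, the perturbed map then acts by small translations. We choose these so that their partial sums travel around a circle for ever. Points far outside this circle are stable, while some points near it are not.

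\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $n\ge1$, set
\[
 \theta_n=t_1+\dots+t_{n-1},\qquad\sigma_n=e^{i\theta_n},\qquad\lambda_n=it_n\sigma_n,\qquad\eta_n=\frac{\lambda_{n+1}}{\lambda_n}-1 .
\]
Then $\eta_n\to0$ and $\sigma_{n+1}-\sigma_n=\lambda_n+O(t_n^2)$. Moreover $t_n|\eta_n|\le t_n-t_{n+1}+t_n^2$, so
\begin{equation}\label{eq:summable}
 \sum_nt_n(t_n+|\eta_n|)<\infty .
\end{equation}
Define $f=f_0+p$, where
\[
 f_0(z)=z+1+\frac{\sin^2(2\pi z)}{2\pi},\qquad
 p(z)=\sum_{k=1}^\infty\eta_k\frac{\sin^4(\pi z)}{\pi^4(z-k)^3}.
\]
The $k$-th term of $p$ is entire, and is $O\bigl(|\eta_k|e^{4\pi|\im z|}/(1+|z-k|^3)\bigr)$. So $p$ is entire and, using Cauchy's estimate for the derivative,
\begin{equation}\label{eq:p}
 |p(z)|+|p'(z)|=o\bigl(e^{4\pi|\im z|}\bigr)\qquad(z\to\infty).
\end{equation}
Hence $f$ is a transcendental entire function. We have $f(n)=n+1$ for every integer $n$, and we consider the orbit $z_n=n$ of $0$.

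\smallskip
\emph{Singular values.}
We claim that there is $c>0$ such that $|f'|\ge c$ on $f^{-1}(B(n,c))$ for all large $n$. Otherwise there are points $w_j$ and integers $n_j\to\infty$ with $f(w_j)-n_j\to0$ and $f'(w_j)\to0$. Then $w_j\to\infty$. Since $f_0'(z)=1+\sin(4\pi z)$, it follows from~\eqref{eq:p} that $\im w_j$ is bounded. So a subsequence converges modulo $\Z$ to a point $w$ with $f_0'(w)=0$ and $f_0(w)\in\Z$. The first condition gives $w\in-\frac18+\frac12\Z$. But then $f_0(w)=w+1+1/(4\pi)$ is irrational, which proves the claim.

Branches of $f^{-1}$ over $B(n,c)$ therefore have bounded derivative, and can be continued along every path in this disc. So $\dist(n,S(f))\ge c$ for large $n$.

\smallskip
\emph{A coordinate near the orbit.}
Uniformly for $n\ge1$ and $|x|\le1/2$,
\[
 \varphi_n(x):=f(n+x)-(n+1)=(1+\eta_n)x+2\pi x^2+O(x^3).
\]
Set $v_n(x)=\sigma_n+\lambda_n/(2\pi x)$. Since $\lambda_{n+1}=(1+\eta_n)\lambda_n$, for large $n$ and small $x\neq0$ we have
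\[
 v_{n+1}(\varphi_n(x))=\sigma_{n+1}+\frac{\lambda_n}{2\pi x}-\frac{\lambda_n}{1+\eta_n}+O(t_n|x|).
\]
So there are $C_0,\delta>0$, with $C_0\delta\le1/20$, such that for large $n$ and $0<|x|\le\delta$ we have $\varphi_n(x)\ne0$ and
\begin{equation}\label{eq:v}
 |v_{n+1}(\varphi_n(x))-v_n(x)|\le C_0t_n(t_n+|\eta_n|+|x|)\le\frac{t_n}{10}.
\end{equation}
For $m\ge n$, write $\Phi_{n,m}(x)=f^{m-n}(n+x)-m$.

\smallskip
\emph{Lower bound for $\dist(n,J(f))$.}
Let $n$ be large and $0<|x|<t_n/(8\pi)$, so that $|v_n(x)|>3$. Whenever $|v_m(\Phi_{n,m}(x))|>2$, we have $|\Phi_{n,m}(x)|<t_m$. By~\eqref{eq:summable}, \eqref{eq:v} and induction, these two inequalities hold for all $m\ge n$. So the iterates tend to $\infty$ uniformly on $B(n,t_n/(8\pi))$, and this disc lies in $F(f)$. In particular, $0\in F(f)$.

\smallskip
\emph{Upper bound for $\dist(n,J(f))$.}
Let $\xi$ satisfy $\sin(2\pi\xi)=i\sqrt{2\pi}$. Then $\xi$ is a non-real fixed point of $f_0$. It is repelling, because $\sin(4\pi\xi)$ is non-zero and purely imaginary. By~\eqref{eq:p} and Hurwitz's theorem, $f$ has repelling fixed points $\xi_m=m+\xi+o(1)$ as $m\to\infty$.

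Suppose that $n$ is large and $B(n,Lt_n)\subset F(f)$. On $B(0,Lt_n)$, the function $\Phi_{n,m}$ vanishes at $0$ and omits the values $\xi_m-m$ and $\xi_{m+1}-m$, which are close to $\xi$ and $\xi+1$. By Montel's theorem we may fix $L$, independently of $n$, so large that this forces
\[
 |\Phi_{n,m}(x)|\le\delta\qquad(|x|\le t_n,\ m\ge n).
\]
Since $\sum t_n=\infty$, there is $m$ with $1\le\theta_m-\theta_n\le2$. Then $|\sigma_m-\sigma_n|\ge2\sin(1/2)>0.9$. On the disc $\{|v-\sigma_m|\le1/2\}$, the point $x=v_n^{-1}(v)=\lambda_n/(2\pi(v-\sigma_n))$ therefore satisfies $0<|x|\le t_n$. By~\eqref{eq:v}, the function
\[
 v\mapsto v_m(\Phi_{n,m}(x))-\sigma_m=\frac{\lambda_m}{2\pi\Phi_{n,m}(x)}
\]
is holomorphic on this disc, and differs from $v-\sigma_m$ by at most $(\theta_m-\theta_n)/10\le1/5$. So it has a zero by Rouch\'e's theorem, which is absurd. Hence $\dist(n,J(f))\le Lt_n$ for large $n$.

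\smallskip
\emph{The orbit is wandering.}
Suppose that $n$ and $n+l$, with $l\ge1$, lie in the same Fatou component $W$. Then $f^l(W)\subset W$, so $W$ contains all the points $n+jl$, $j\ge0$. By Pick's theorem, the hyperbolic distance in $W$ between consecutive such points is bounded. On the other hand, unbounded Fatou components of transcendental entire functions are simply connected~\cite[Theorem~3.1]{Bak84}. By~\eqref{eq:koebe}, the distance is thus at least $\frac12\log(1+l/\dist(n+jl,\partial W))$, which tends to infinity with $j$. This contradiction proves the first assertion of the theorem.

\smallskip
\emph{The second assertion.}
Let $\omega(t)=\sup_{0<x\le t}h(x)/x$, so $\omega(t)\to0$ as $t\to0$. Choose increasing integers $m_j\ge2^j$ with $\omega(1/m_j)\le2^{-j}$. Let $(t_n)$ be the sequence $1,\frac14,\frac19,\dots$, with each term $m_j^{-2}$ repeated $m_j^2$ times. This sequence satisfies the hypotheses of the theorem. For the resulting function and large $n$, the ratio $\dist(z_n,J(f))/\dist(z_n,S(f))$ is at most $C^2t_n\le\sqrt{t_n}$. So the value of $h$ at this ratio is at most $C^2t_n\,\omega(\sqrt{t_n})$. These bounds are summable, since the $j$-th block of repeated terms contributes at most $2^{-j}C^2$, and the other terms are $O(m^{-2})$ for distinct integers $m$.
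\end{proof}

\end{document}
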